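\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openquestion}{Open question}
\newcommand{\eps}{\varepsilon}
\newcommand{\bitset}{\{0,1\}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\title{A Short Proof of the Structural Theorem for Local Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structural theorem of Dall'Agnol, Gur and Lachish (SICOMP 2023), which turns any robust local algorithm making $q$ adaptive queries into a sample-based algorithm with sample complexity $n^{1-1/O(q^2\log^2 q)}$. The proof yields the stronger bound $n^{1-1/O(q)}$, in which the order $1/q$ is optimal.

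We sort the coordinates by how likely they are to appear in the algorithm's decision tree, guess a prefix of the input, and apply Azuma's inequality to the sample, revealed in sorted order. The argument needs no sunflowers, no preprocessing of the algorithm and no capped estimators.
\end{abstract}

\section{Introduction}

A local algorithm reaches its answer after inspecting a few symbols of a long input. Property testers, local decoders and verifiers of proofs of proximity all work in this way, and they choose with care which symbols to inspect. A \emph{sample-based} algorithm \cite{GR16} has no such choice: each symbol is shown to it independently with some probability $p$.

Dall'Agnol, Gur and Lachish \cite{DGL23}, extending work of Fischer, Lachish and Vasudev \cite{FLV15} and of Gur and Lachish \cite{GL21}, proved that a sublinear sample can replace the queries of any local algorithm that is \emph{robust}. The purpose of this paper is to show that their theorem has an elementary proof of about two pages.

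\subsection{Robust local algorithms}

Suppose an algorithm accepts the $1$-inputs of a promise problem and rejects its $0$-inputs. It is robust if it keeps rejecting when a small constant fraction of the symbols of a $0$-input are changed (or if the same holds with the two answers exchanged). Nothing is asked about perturbations of the other inputs. For instance, an $\eps$-tester is robust on the inputs that are $2\eps$-far from the property, although it may be very sensitive on inputs that have the property.

\subsection{Main result}

\begin{introtheorem}[Theorem~\ref{thm:main}, informally stated]\label{thm:intro}
If a promise problem has a robust local algorithm making $q$ queries, possibly adaptively and with two-sided error, then it has a sample-based algorithm with sample complexity $n^{1-1/O(q)}$.
\end{introtheorem}

The precise statement implies the main theorem of \cite{DGL23} in full, including its dependence on the alphabet and on non-constant $q$. It also answers Open question~3 of that paper up to the hidden constant, since sample complexity $n^{1-1/o(q)}$ is impossible in general \cite[Section 7.3]{DGL23}.

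\paragraph{Earlier proofs.}
The proof in \cite{DGL23} first reduces the error and the randomness of the algorithm. It then partitions the query sets into relaxed sunflowers, splits these using the Hajnal--Szemer\'edi theorem, and invokes a volume lemma. Petals of size one need a separate treatment. Goldreich \cite{Gol23} gave a simpler argument for relaxed decoders, which saves $\Omega(1/q^2)$ in the exponent without adaptivity but only $\Omega(1/q^3)$ with it. The optimal order $1/q$ was reached for non-adaptive relaxed decoders by Goldberg, Gur and Saraogi \cite{GGS25}, using a spreadness extraction lemma and Janson's inequality. Carenini \cite{Car26} obtained a near-optimal transformation for non-adaptive testers with two-sided error.\footnote{Our description of \cite{Car26} relies on the account in \cite[Section 2.3]{GGS26}.}

The closest work is the recent paper \cite{GGS26}, which reaches the order $1/q$ for adaptive relaxed decoders with two-sided error, by a strategy that is not specific to codes. It has four components:
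\begin{itemize}
\item the spreadness extraction lemma;
\item a capped Horvitz--Thompson estimator, defined as the optimum of a linear program;
\item concentration of this optimum, through inequalities for self-bounding functions;
\item a bound on the bias caused by capping, through the variance of discrete derivatives.
\end{itemize}
We keep only the counting step behind the first component. Our estimator is a plain weighted sum whose mean is immediate, and a single application of Azuma's inequality controls both of its tails.

\paragraph{What is borrowed.}
Enumerating the assignments to a small kernel of popular coordinates goes back to \cite{FLV15,GL21}. Measuring popularity over all branches of all decision trees, and comparing a vote count with a threshold, come from \cite{DGL23}. Discarding runs that query coordinates of intermediate popularity is the idea of \cite{Gol23}. Lemma~\ref{lem:sparse} is a form of the ``good boundary'' count of \cite{GGS25}, proved here by the classical rising-sun argument; a ranked extraction lemma also appears in \cite{Car26}. The inverse-probability weights are those of Horvitz and Thompson \cite{HT52}, and were used in this context in \cite{Car26,GGS26}.

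Our contribution is to let one input-independent ordering of the coordinates do three jobs. It supplies the kernels, it decides which runs are discarded, and it is the order in which the martingale reveals the sample. The last of these is what makes capping unnecessary.

\subsection{Applications}

The three main applications in \cite{DGL23} inherit the improved exponent. For constant $q$, a $q$-query tester can be replaced by a tester using $O(n^{1-1/(12q)})$ samples. The same holds for a verifier with an $m$-bit proof, at the cost of a factor $O(m+1)$. Finally, a relaxed locally decodable code with $m$-bit messages has length $m^{1+\Omega(1/q)}$, which gives a short proof of the constant-query case of the lower bound of \cite{GGS26}.

\subsection{Discussion and open questions}

As in \cite{DGL23}, our sample complexity carries a factor exponential in $q$, so the bound is useful only for $q=O(\sqrt{\log n})$. For binary relaxed decoders, the longer argument of \cite{GGS26} has a factor polynomial in $q$ and $\log n$, as well as a better constant in the exponent. We do not recover these refinements.

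\begin{openquestion}
Can an uncapped estimator achieve sample complexity $\mathrm{poly}(q,\log|\Sigma|,\log n)\cdot n^{1-1/O(q)}$ for all robust local algorithms over an alphabet $\Sigma$?
\end{openquestion}

\subsection*{Organisation}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} fixes definitions. The whole proof is in Sections~\ref{sec:lemmas} and~\ref{sec:proof}. Section~\ref{sec:apps} derives the applications.

\section{Technical overview}\label{sec:overview}

\paragraph{The setting.}
In this section, which the proof does not rely on, $q$ and the alphabet are constant. Number the coordinates from most to least popular, so that on \emph{every} input coordinate $i$ is queried with probability $O(1/i)$.

The first few coordinates may be essential, and a sample will probably miss them. We therefore try all values for the first $k$ coordinates, and accept if some guess makes the original algorithm appear likely to accept. The true values are among the guesses, and by robustness no guess helps a $0$-input as long as $k$ is a small fraction of $n$. It remains to estimate the acceptance probability from the sample, with failure probability small enough for a union bound over $2^{O(k)}$ guesses.

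The natural estimate adds up the accepting runs that can be completed from the guess and the sample. A run that uses $r$ sampled coordinates has its probability multiplied by $p^{-r}$.

\subsection{Warm-up: a single gap}

Let $R=n^{\Theta(1/q)}$, and discard all runs that query a coordinate in $(k,kR]$. A run meets at most $q$ of the $6q$ disjoint gaps given by $k=R,R^2,\dots,R^{6q}$. Hence, for each input, some $k$ loses probability at most $1/6$. That $k$ depends on the input, but we can try them all, because discarding runs never helps a $0$-input.

Now only coordinates $i>kR$ affect the estimate, each by $O(p^{-q}/i)$. The squares of these effects sum to $O(p^{-2q}/(kR))$. By the bounded differences inequality \cite{McD89}, the failure probability is $\exp(-\Omega(kRp^{2q}))$. This is small enough for $p=\Theta(R^{-1/(2q)})=n^{-1/O(q^2)}$, which already improves on \cite{DGL23}.

\subsection{Revealing the sample in order}

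The factor $p^{-q}$ above is wasteful. Reveal the sample in increasing order of coordinates, and follow the conditional expectation of the estimate. When we reach the $r$th coordinate of a run beyond $k$, the weight of that run has grown by at most $p^{-r}$, since its later coordinates are still averaged out. It therefore suffices that this coordinate exceeds $kR^r$, and then we can take $p=\Theta(R^{-1/2})$. Each run still violates this stronger condition for at most $q$ of the choices of $k$, so the rest of the argument is unchanged.

\section{Preliminaries}\label{sec:prelim}

Inputs are strings in $\Sigma^n$, where $\Sigma$ is finite and $|\Sigma|\ge2$. Two strings are \emph{$\rho$-close} if they differ in at most $\rho n$ coordinates, and \emph{$\rho$-far} otherwise. For real $k$, we write $[k]$ for the set of positive integers that are at most $k$. If $\kappa\in\Sigma^{[k]}$, then $x_\kappa$ is $x$ with its coordinates in $[k]$ overwritten by $\kappa$.

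\paragraph{Algorithms.}
We write $M^w(z)$ for the output of a randomised algorithm $M$ that is given $z$ explicitly and has query access to $w$. It is \emph{$q$-local} if it never makes more than $q$ queries; we assume $q\ge1$.

\begin{definition}[Robustness \cite{DGL23}]
Let $\cP\subseteq Z\times\Sigma^n$ and $f\colon\cP\to\bitset$. We call $M$ a \emph{$(\rho_0,\rho_1)$-robust} algorithm for $f$ if $\Pr[M^w(z)=b]\ge2/3$ whenever $f(z,x)=b$ and $w$ is $\rho_b$-close to $x$.
\end{definition}

A \emph{sample-based} algorithm selects each coordinate independently with probability $p$ and reads only the selected ones. It may abort if too many are selected, and its \emph{sample complexity} is the largest number it reads. It computes $f$ if it outputs $f(z,x)$ with probability at least $2/3$ for every $(z,x)\in\cP$. Running time is not restricted.

\paragraph{Adaptivity.}
Once $z$ is fixed, a $q$-local algorithm is a distribution $\mu$ over $|\Sigma|$-ary decision trees of depth at most $q$. We write $T(w)$ for the output of the tree $T$ on $w$, and $S_T(w)$ for the set of coordinates that it queries on $w$. Let
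\[
 d_w(i)=\Pr_{T\sim\mu}[i\in S_T(w)],\qquad\text{so that}\qquad \sum_{i=1}^n d_w(i)\le q .
\]

\paragraph{Probability.}
Apart from Markov's inequality, the proof uses only the following standard bound.

\begin{lemma}[Azuma's inequality \cite{Azu67}]\label{lem:azuma}
Let $Y_0,\dots,Y_n$ be a martingale with $|Y_t-Y_{t-1}|\le c_t$ for constants $c_t$, and let $V>0$ satisfy $\sum_t c_t^2\le V$. Then $\Pr[|Y_n-Y_0|\ge\lambda]\le2\exp(-\lambda^2/(2V))$ for every $\lambda>0$.
\end{lemma}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Sorting the coordinates}

\begin{lemma}\label{lem:sort}
For any distribution $\mu$ over decision trees of depth at most $q$, the coordinates can be renumbered so that $i\cdot d_w(i)\le|\Sigma|^q$ for all $i\in[n]$ and all $w\in\Sigma^n$.
\end{lemma}

\begin{proof}
Let $d(i)$ be the probability that $i$ labels some node of $T\sim\mu$, so that $d_w(i)\le d(i)$ for every $w$. A tree has at most $1+|\Sigma|+\dots+|\Sigma|^{q-1}\le|\Sigma|^q$ inner nodes, and hence $\sum_i d(i)\le|\Sigma|^q$. Renumber so that $d(1)\ge\dots\ge d(n)$. Then $i\cdot d(i)\le d(1)+\dots+d(i)\le|\Sigma|^q$.
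\end{proof}

\subsection{Sparse sets}

\begin{definition}
Fix a real number $R>1$. A set $S\subseteq[n]$ is \emph{$k$-sparse} if, for every $r\ge1$, its $r$th smallest element greater than $k$ (if there is one) is greater than $kR^r$.
\end{definition}

\begin{lemma}\label{lem:sparse}
Every $S\subseteq[n]$ is $R^j$-sparse for all but at most $|S|$ positive integers $j$.
\end{lemma}

\begin{proof}
Call $j$ \emph{bad} if $S$ is not $R^j$-sparse. This means that, for some $r\ge1$, the interval $(R^j,R^{j+r}]$ contains at least $r$ elements of $S$. Take the least bad $j$ and such an $r$, and charge the integers $j,\dots,j+r-1$ to $r$ distinct elements of $S$ in this interval. Repeat with the least bad integer that is at least $j+r$, until none remains. The intervals used are disjoint, so no element of $S$ receives two charges, while every bad integer is charged to some element.
\end{proof}

\section{Proof of Theorem~\ref{thm:intro}}\label{sec:proof}

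\begin{theorem}[Theorem~\ref{thm:intro}, restated]\label{thm:main}
Let $\cP\subseteq Z\times\Sigma^n$, and let $M$ be a $(\rho_0,\rho_1)$-robust $q$-local algorithm for $f\colon\cP\to\bitset$, where $\rho=\max\{\rho_0,\rho_1\}\in(0,1]$. Then $f$ is computed by a sample-based algorithm $N$ with sample complexity at most
\[
 10\gamma\,\rho^{-1/(12q)}\cdot n^{1-1/(12q)},\qquad\text{where}\quad \gamma=24\sqrt{q\,|\Sigma|^q\ln|\Sigma|}.
\]
The distribution of the sample depends only on $n$, $q$, $\rho$ and $|\Sigma|$.
\end{theorem}

For comparison, \cite[Theorem 6.1]{DGL23} assumes $\rho=\Omega(1)$ and gives sample complexity $O(|\Sigma|^{q'}\ln|\Sigma|)\cdot n^{1-1/(2q'^2)}$ with $q'=O(q\log q)$. Theorem~\ref{thm:main} implies this bound for every $q'\ge3q$, because $q\le|\Sigma|^q$ and $12q\le2q'^2$.

\subsection{Construction}

By exchanging the two outputs if necessary, assume that $\rho=\rho_0$. Set
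\[
 R=(\rho n)^{1/(6q)},\qquad p=\gamma/\sqrt R,\qquad \cK=\{R,R^2,\dots,R^{6q}\}.
\]
The claimed sample complexity is $10pn$. If $p\ge1$, then $N$ reads the whole input. So assume that $p<1$, which gives $R>\gamma^2>500q$.

Fix $z$ and omit it from the notation. Let $\mu$ be the distribution over trees that describes $M$, and number the coordinates as in Lemma~\ref{lem:sort}. This numbering has no effect on the distribution of the sample.

Let $Q\subseteq[n]$ contain each coordinate independently with probability $p$. Put $\xi_i=1/p$ if $i\in Q$, and $\xi_i=0$ otherwise. For $k\in\cK$ and $w\in\Sigma^n$, define
\[
 \cA_k(w)=\{T: T(w)=1\text{ and }S_T(w)\text{ is $k$-sparse}\},\qquad
 X_k(w)=\sum_{T\in\cA_k(w)}\mu(T)\prod_{\substack{i\in S_T(w)\\ i>k}}\xi_i .
\]
On input $x$, the algorithm $N$ does the following.
\begin{enumerate}
\item \emph{Sampling:} Draw $Q$. Abort if $|Q|>10pn$, and otherwise read $x$ on $Q$.
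\item \emph{Enumeration:} Output $1$ if $X_k(x_\kappa)>5/12$ for some $k\in\cK$ and $\kappa\in\Sigma^{[k]}$. Otherwise output $0$.
\end{enumerate}
To compute $X_k(x_\kappa)$, the algorithm runs each tree on $x_\kappa$, answering queries from $\kappa$ and from the sample. A tree that asks for an unsampled coordinate $i>k$ contributes $0$, since $\xi_i=0$. Every other run finishes, and so its contribution is known.

\subsection{Analysis}

\begin{claim}\label{clm:conc}
For every $k\in\cK$ and $w\in\Sigma^n$,
\[
 \Pr_Q\Big[\big|X_k(w)-\mu(\cA_k(w))\big|\ge\tfrac1{12}\Big]\le2|\Sigma|^{-2k}.
\]
\end{claim}

\begin{proof}
Abbreviate $\cA=\cA_k(w)$ and $S_T=S_T(w)$. For $t=0,\dots,n$, let
\[
 Y_t=\sum_{T\in\cA}\mu(T)\prod_{i\in S_T\cap(k,t]}\xi_i ,
\]
so that $Y_0=\mu(\cA)$ and $Y_n=X_k(w)$. For $t\le k$ we have $Y_t=Y_{t-1}$, and for $t>k$,
\begin{equation}\label{eq:diff}
 Y_t-Y_{t-1}=(\xi_t-1)\sum_{T\in\cA:\ t\in S_T}\mu(T)\prod_{i\in S_T\cap(k,t)}\xi_i .
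\end{equation}
The sum depends only on $\xi_1,\dots,\xi_{t-1}$, and $\xi_t$ is independent of these and has mean $1$. Thus $(Y_t)$ is a martingale.

Consider a tree $T$ in \eqref{eq:diff}, and say that $t$ is the $r$th smallest element of $S_T$ greater than $k$. Its product has $r-1$ factors, each at most $1/p$, and also $|\xi_t-1|\le1/p$. Sparsity gives $R^r<t/k$. Since $\gamma\ge1$, the contribution of $T$ to \eqref{eq:diff} is in absolute value at most
\[
 \mu(T)\,p^{-r}=\mu(T)\,\frac{R^{r/2}}{\gamma^r}\le\frac{\mu(T)}{\gamma}\sqrt{t/k}.
\]
Summing over $T$, we get $|Y_t-Y_{t-1}|\le c_t$ with $c_t=d_w(t)\sqrt{t/k}\,/\gamma$. By Lemma~\ref{lem:sort},
\[
 \sum_{t=1}^n c_t^2=\frac1{\gamma^2k}\sum_{t=1}^n t\,d_w(t)^2
 \le\frac{|\Sigma|^q}{\gamma^2k}\sum_{t=1}^n d_w(t)
 \le\frac{q|\Sigma|^q}{\gamma^2k}=\frac1{576\,k\ln|\Sigma|}.
\]
Lemma~\ref{lem:azuma} with $\lambda=1/12$ now gives the bound $2\exp(-2k\ln|\Sigma|)$.
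\end{proof}

Fix an input $x$ in the domain of $f$. Call $Q$ \emph{accurate} if $|X_k(x_\kappa)-\mu(\cA_k(x_\kappa))|<1/12$ for all $k\in\cK$ and $\kappa\in\Sigma^{[k]}$. For each $k$ there are at most $|\Sigma|^k$ assignments $\kappa$, so Claim~\ref{clm:conc} and a union bound give
\begin{equation}\label{eq:accurate}
 \Pr[Q\text{ is not accurate}]\le\sum_{k\in\cK}2|\Sigma|^{-k}\le12q\cdot2^{-R}<\tfrac1{10}.
\end{equation}
We show that the enumeration step is correct whenever $Q$ is accurate.

\subsection{Correctness on non-robust inputs}

Suppose that $f(x)=1$. By Lemma~\ref{lem:sparse}, each set $S_T(x)$ fails to be $k$-sparse for at most $q$ of the $6q$ values $k\in\cK$. By averaging, there is a $k\in\cK$ for which this failure has probability at most $1/6$ over $T\sim\mu$. Hence $\mu(\cA_k(x))\ge2/3-1/6=1/2$. For the guess $\kappa$ that agrees with $x$, accuracy gives $X_k(x_\kappa)>5/12$, and the output is $1$.

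\subsection{Correctness on robust inputs}

Suppose that $f(x)=0$. Every $k\in\cK$ is at most $\rho n$, so every $x_\kappa$ is $\rho$-close to $x$. By robustness, $\mu(\cA_k(x_\kappa))\le\Pr[M^{x_\kappa}=1]\le1/3$. Accuracy gives $X_k(x_\kappa)<5/12$ for all $k$ and $\kappa$, and the output is $0$.

\subsection{Concluding the proof}

By Markov's inequality, $N$ aborts with probability at most $1/10$. Together with \eqref{eq:accurate}, this bounds its error probability by $1/5$. It reads at most $10pn$ symbols, and Theorem~\ref{thm:main} follows. \qed

\begin{remark}
Without the abort rule, the error probability is at most $12q\cdot2^{-R}$, which is exponentially small in $(\rho n)^{1/(6q)}$. As in \cite{DGL23}, a single sample can therefore serve exponentially many algorithms.
\end{remark}

\section{Applications}\label{sec:apps}

In this section $q$, $\Sigma$ and the parameters $\eps,\delta\in(0,1]$ are constants.

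\subsection{Testers and proofs of proximity}

An \emph{MA proof of proximity} \cite{GR18} for $\Pi\subseteq\Sigma^n$ is a local algorithm $V$ that is explicitly given a proof $\pi\in\bitset^m$. Each $x\in\Pi$ is accepted with probability at least $2/3$ for some $\pi$. Each $x$ that is $\eps$-far from all of $\Pi$ is rejected with probability at least $2/3$ for every $\pi$. An $\eps$-tester is the case $m=0$.

\begin{corollary}
If $\Pi$ has a $q$-query MA proof of proximity with proof length $m$ and proximity parameter $\eps$, then it has a sample-based $2\eps$-tester with sample complexity $O((m+1)\,n^{1-1/(12q)})$.
\end{corollary}

\begin{proof}
Let $f(\pi,x)=1$ if $x\in\Pi$ and $\Pr[V^x(\pi)=1]\ge2/3$, and let $f(\pi,x)=0$ if $x$ is $2\eps$-far from $\Pi$. By the triangle inequality, $V$ is $(\eps,0)$-robust for $f$. Run the algorithm of Theorem~\ref{thm:main} for every $\pi$ on the same $O(m+1)$ independent samples, and accept if the majority answer is $1$ for some $\pi$. On the domain of $f$, each majority errs with probability at most $2^{-m}/10$, so a union bound applies.

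The union of these samples is a single sample at a rate of $O((m+1)p)$, from which the tester can regenerate them with its own coins. Aborting when this sample exceeds ten times its expected size adds at most $1/10$ to the error.
\end{proof}

\subsection{Relaxed locally decodable codes}

A \emph{relaxed decoder} \cite{BGHSV06} with radius $\delta$ for a code $C\colon\bitset^m\to\bitset^n$ is a local algorithm that is given an index $i\in[m]$. On $C(u)$ it outputs $u_i$ with probability at least $2/3$. On any word that is $\delta$-close to $C(u)$, it outputs $u_i$ or $\bot$ with probability at least $2/3$.

\begin{corollary}[cf.\ \cite{GGS26}]
If $C$ has a $q$-query relaxed decoder with radius $\delta$, then $n=\Omega(m^{1+1/(12q-1)})$.
\end{corollary}

\begin{proof}
Replacing the output $\bot$ by $0$ gives a $(\delta,0)$-robust algorithm for $f(i,C(u))=u_i$. By Theorem~\ref{thm:main}, one sample of at most $s=O(n^{1-1/(12q)})$ bits of $C(u)$ predicts each $u_i$ with probability at least $2/3$.

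We finish as in \cite{GGS26}. Let $u$ be uniform, and let $H$ be the binary entropy function. The sampled positions are independent of $u$, so the sample carries at most $s$ bits of information about $u$. By Fano's inequality and the subadditivity of entropy, it carries at least $(1-H(1/3))\,m$ bits. Hence $m=O(n^{1-1/(12q)})$.
\end{proof}

\begin{thebibliography}{BGHSV06}

\bibitem[Azu67]{Azu67}
K.~Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Mathematical Journal}, 19:357--367, 1967.

\bibitem[BGHSV06]{BGHSV06}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM Journal on Computing}, 36(4), 2006.

\bibitem[Car26]{Car26}
Carenini. Work on sample-based simulation of non-adaptive property testers, 2026. Cited as described in \cite[Section 2.3]{GGS26}.

\bibitem[DGL23]{DGL23}
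M.~Dall'Agnol, T.~Gur and O.~Lachish. A structural theorem for local algorithms with applications to coding, testing, and verification. \emph{SIAM Journal on Computing}, 2023. arXiv:2010.04985.

\bibitem[FLV15]{FLV15}
E.~Fischer, O.~Lachish and Y.~Vasudev. Trading query complexity for sample-based testing and multi-testing scalability. In \emph{FOCS}, 2015. arXiv:1504.00695.

\bibitem[GGS25]{GGS25}
G.~Goldberg, T.~Gur and S.~Saraogi. Nearly tight lower bounds for relaxed locally decodable codes via robust daisies. arXiv:2511.21659, 2025.

\bibitem[GGS26]{GGS26}
G.~Goldberg, T.~Gur and S.~Saraogi. Lower bounds for adaptive relaxed locally decodable codes via the capped Horvitz--Thompson estimator. arXiv:2611.04678, 2026.

\bibitem[GL21]{GL21}
T.~Gur and O.~Lachish. On the power of relaxed local decoding algorithms. \emph{SIAM Journal on Computing}, 50, 2021. arXiv:1904.08112.

\bibitem[Gol23]{Gol23}
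O.~Goldreich. On the lower bound on the length of relaxed locally decodable codes. ECCC TR23-064, 2023.

\bibitem[GR16]{GR16}
O.~Goldreich and D.~Ron. On sample-based testers. \emph{ACM Transactions on Computation Theory}, 8(2), 2016.

\bibitem[GR18]{GR18}
T.~Gur and R.~D. Rothblum. Non-interactive proofs of proximity. \emph{Computational Complexity}, 27, 2018.

\bibitem[HT52]{HT52}
D.~G. Horvitz and D.~J. Thompson. A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association}, 47:663--685, 1952.

\bibitem[McD89]{McD89}
C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\end{thebibliography}
\end{document}
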